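\documentclass{tac}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\title{The word problem for weak interchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}

\newtheoremrm{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\crs}{\operatorname{cr}}
\newcommand{\Idd}{\operatorname{Id}}

\begin{document}

\maketitle

\begin{abstract}
We construct a finite set of generators for which equality of $3$-cells in the free Gray-category is undecidable. No relations are imposed beyond the axioms. This disproves a conjecture of Delpeuch and Vicary. The same generators give an undecidable word problem for cubes in the free intercategory whose interchanger is invertible and whose other constraints are identities. The proof simulates a counter machine. The order in which the generating $3$-cells are composed holds the state of the machine, and two braids made of interchangers hold its counters.
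\end{abstract}

\section*{Introduction}

Much of three-dimensional category theory is organized around the interchange law. Gordon, Power and Street \cite{GPS} showed that every tricategory is equivalent to a Gray-category, in which composition is strictly associative and unitary but interchange holds only up to an invertible $3$-cell. Grandis and Par\'e \cite{GP} built their intercategories around a comparison cell for interchange, and found Gray-categories, duoidal categories and monoidal double categories among the examples \cite{GP2}. Part of the attraction of both notions is that one can calculate with them. This paper is about how far such calculations can go.

The basic question is the word problem. Given finitely many generating cells and two formal composites of them, does their equality follow from the axioms? In dimension two there are efficient algorithms, for $2$-categories \cite{DV1} and for double categories \cite{D}. For strict $n$-categories Makkai \cite{M} gave an algorithm in every dimension. Weak interchange is harder, because it produces braids. Delpeuch and Vicary \cite{DV2} proved that the word problem for Gray-categories is at least as hard as recognizing the unknot, and conjectured that it is decidable.

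We show that it is not. Undecidability is easy to obtain if relations are allowed, and it also arises when adjoints are added to a given category \cite{DPP}. Here there are no relations, and no generator is required to have an inverse or an adjoint. All the difficulty comes from the axioms on the interchanger.

The proof rests on two observations. The first is that a composite of $3$-cells can be pictured as a stack of plane diagrams which have some of their nodes in common. Each diagram restricts the heights of its nodes. These restrictions can be combined to express arbitrary Boolean conditions, so the rearrangements of a single composite can be made to follow a given finite graph. The second is that when one node travels around another, strands attached to them acquire a twist. This gives an unbounded memory. The delicate point is to force such a turn to happen exactly when the graph calls for it.

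Using the solutions of a Boolean formula as the states of a reversible machine is an idea from the study of reconfiguration problems \cite{HD,GKMP}. The machines we simulate are those of Minsky \cite{Mi}. We encode them arithmetically, as Minsky and Conway \cite{C} did, and we use an argument of Post \cite{P} to ignore the direction of computation.

In Section \ref{expressions} we describe the free Gray-categories that we need, and in Section \ref{drawings} we translate their equations into motions of plane diagrams. The finite control is built in Section \ref{control} and the counters in Section \ref{counters}. The main result is Theorem \ref{main} in Section \ref{undec}. Section \ref{inter} carries it over to intercategories and records what is left open.

\section{Expressions in a Gray-category}\label{expressions}

A Gray-category has objects, arrows, $2$-cells and $3$-cells. Its homs are $2$-categories, its arrows compose strictly, and whiskering by an arrow is a strict $2$-functor, associative and unitary. Two horizontally adjacent $2$-cells $\alpha$ and $\beta$ can be composed in two ways, and these are related by an invertible $3$-cell
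$$\Sigma_{\alpha,\beta}:(\alpha\mbox{ then }\beta)\to(\beta\mbox{ then }\alpha).$$
It is natural in $\alpha$ and $\beta$, and it respects vertical composites, identities and whiskering.

We only use generators of a special form. A {\em layered signature} has:
\begin{itemize}
\item objects $0,\ldots,k$ and arrows $w_i:i-1\to i$, called the {\em layers} and numbered from back to front;
\item for each layer, finitely many $2$-cells $w_i\Rightarrow w_i$, called its {\em beads};
\item finitely many $2$-cells $1_k\Rightarrow 1_k$, called {\em dots};
\item finitely many $3$-cells, called {\em pins}.
\end{itemize}
Beads and dots are {\em letters}. If whiskering is left understood, an endo-$2$-cell of $w_1\cdots w_k$ is just a word in the letters. Each pin {\em pierces} an interval of layers $i,\ldots,j$. Its source and target are words in the beads of these layers, and they may also contain dots if $j=k$.

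The {\em extent} of a bead of layer $i$ is $[i-1,i]$, that of a dot is $[k,k]$, and that of a pin as above is $[i-1,j]$. We say that $X$ is {\em behind} $Y$ if the extent of $X$ ends where that of $Y$ begins, or earlier. In particular every dot is behind every dot. If the letter $x$ is behind the letter $y$, we have a {\em crossing}
$$\Sigma_{x,y}:xy\to yx,$$
whose extent is the least interval containing those of $x$ and $y$.

A {\em step} is a pin, a crossing or an inverse crossing, applied to a subword of a word. An {\em expression} is a composable sequence of steps. We impose the following relations on expressions.
\begin{itemize}
\item[(1)] A crossing and its inverse cancel.
\item[(2)] Consecutive steps applied to disjoint subwords can be performed in either order.
\item[(3)] Let $s:U\to V$ be a pin or a crossing, and $x$ a letter. If $s$ is behind $x$, then
$$(Ux\to xU\to xV)=(Ux\to Vx\to xV),$$
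where $x$ is moved by crossings. The same holds, with the sides reversed, if $x$ is behind $s$.
\end{itemize}

These hold in any Gray-category. Conversely, words and classes of expressions, taken over all intervals of layers, form a Gray-category. The interchanger of two words is the composite of the crossings of their letters. It respects composites by (2) and is natural by (3). So two expressions give the same $3$-cell of the free Gray-category exactly when they are related by (1)--(3). This is the usual presentation; compare \cite{FM}.

Two special cases may help the reader. With one layer and no dots there are no crossings, and the $3$-cells are plane string diagrams whose nodes are the pins. With dots only, the $3$-cells are coloured braids.

\section{Drawings}\label{drawings}

We picture words as running from left to right and steps as going upwards.

\begin{definition}
A {\em drawing} has $k$ layers and finitely many pins. Each pin pierces an interval of layers and is placed at a point $(y,t)$ of the plane. We call $y$ its {\em column} and $t$ its {\em height}. Each layer has finitely many {\em wires}. A wire is an arc along which height increases strictly. It starts at a pin of its layer or at $t=-\infty$, and ends at a pin of its layer or at $t=+\infty$.

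Within one layer, the pins are at distinct points, and the wires avoid the pins and each other except at their ends. Nothing is required of different layers.

There are also two {\em counters}. Each has four distinguished pins $P,R,A,B$ piercing the last layer, with $P$ lower than $A$ and $R$ lower than $B$.
\end{definition}

A drawing determines a layered signature. There is a bead for each wire, and there are two dots $p,q$ for each counter. The source of a pin lists its incoming wires, layer by layer and from left to right, and its target lists the outgoing ones. In addition, $P$ creates $p$ and $A$ destroys it, while $R$ creates $q$ and $B$ destroys it. We list these dots last in the relevant source or target.

An expression is {\em complete} if it goes from the list of wires starting at $-\infty$ to the list of wires ending at $+\infty$, and uses each pin exactly once. Completeness is preserved by (1)--(3).

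A complete expression has a {\em state}. This consists of the order in which the pins occur and, for each layer, the plane graph obtained by keeping only the beads and pins of that layer. The graphs are taken up to deformations that preserve the order of the heights. A drawing with distinct heights also has a state. Reading it from the bottom up gives a complete expression with that state.

A {\em move} exchanges two pins that are consecutive in the order, keeping each $P$ lower than its $A$ and each $R$ lower than its $B$. One of the two pins is specified as being on the left. In every layer that both pierce, the move must be a deformation in which they pass each other with that one on the left. Thus the side is the same in all the layers they share.

A {\em walk} is a sequence of moves. For a walk and two pins $u,v$, let $\crs(u,v)$ count the moves exchanging them, with sign $+1$ if the pin on the left becomes the higher one and $-1$ otherwise. If $u$ and $v$ always pass on the same side, then $|\crs(u,v)|\le 1$.

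The state ignores the braiding of the dots, which we now measure. The {\em twist} of a counter in a complete expression is the sum of the following terms:
\begin{itemize}
\item $-1$ for each crossing of its two dots, and $+1$ for each inverse crossing;
\item when one dot is created while the other is present, $-\frac12$ if the other is to the left and $+\frac12$ if it is to the right;
\item when one dot is destroyed while the other is present, $+\frac12$ if the other is to the left and $-\frac12$ if it is to the right.
\end{itemize}
If the lifetimes of the two dots do not overlap, the twist is $0$. For a walk we put
$$\Delta=\crs(P,R)+\crs(A,B)-\crs(P,B)-\crs(R,A).\eqno(*)$$
Given an initial value $n$, the {\em running twist} is $n$ plus the value of $\Delta$ on the part of the walk covered so far.

\begin{proposition}\label{necessary}
If two complete expressions are equal as $3$-cells, there is a walk from the state of the first to the state of the second. For each counter, the running twist goes from the twist of the first to the twist of the second, and it is $0$ whenever $B$ is lower than $P$.
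\end{proposition}

\begin{proof}
We follow a chain of relations. Relation (1) changes neither the state nor the twists.

In (3), if $s$ is a pin, then $x$ is a dot or a bead of a layer which $s$ does not pierce. So the state is unchanged. The only case affecting the terms of a twist is that in which $s$ creates or destroys one dot of a counter and $x$ is the other. Then the two sides differ by one crossing and by the position of $x$, and the terms $\pm\frac12$ were chosen so that these differences cancel.

Relation (2) has an effect only when both steps are pins, and then it is a move. Suppose that the pin on the left becomes the higher one. For two creations or two destructions in the same counter, a term changes from $-\frac12$ to $+\frac12$. For a creation on the left and a destruction on the right, the sum of their terms changes from $1$ to $0$. For a destruction on the left and a creation on the right, it changes from $0$ to $-1$. This is $(*)$.

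So the running twist is always the twist of an expression with the current state. If $B$ is lower than $P$, the lifetimes do not overlap.
\end{proof}

For the converse, call a complete expression {\em tidy} if the dots of the first counter always stand to the left of those of the second.

A {\em motion} is a continuous family of drawings in which the four distinguished pins of the first counter stay to the left of those of the second. All our motions will be piecewise linear. After a small perturbation, pins pass each other one pair at a time, in distinct columns and finitely often. A motion therefore gives a walk.

\begin{proposition}\label{sufficient}
Let $E$ be a tidy expression with the initial state of a motion. Suppose that the running twists, started at the twists of $E$, vanish whenever the corresponding lifetimes do not overlap. Then $E$ is equal to every tidy expression having the final state and the final running twists.
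\end{proposition}

\begin{proof}
We first show that a tidy expression is determined, as a $3$-cell, by its state and twists. Any word can be sorted by layers, with the dots last, using crossings or their inverses which exchange each pair of letters at most once. The resulting isomorphism does not depend on their order, since (2) and (3) include the braid relations.

Conjugate each step by these isomorphisms. A crossing which is not between two dots becomes an identity. By (2) and (3), a pin becomes a $3$-cell depending only on its place among the beads of the layers it pierces and, if it creates or destroys a dot, on its place among the dots. A crossing of $p$ and $q$ becomes their crossing in the sorted word, and this commutes with every pin other than their own $P,R,A,B$.

By (3) we can arrange, without changing the twist, that $p$ stands to the left of $q$ at both ends of their overlap. The crossings between them then amount to an even power of one crossing. The twist is, up to sign, the exponent plus a number depending only on the state. This proves the claim. It also shows that the state fixes the parity of the twist.

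Now consider one move of the motion, with $u$ passing on the left of $v$. In every layer pierced by both, the inputs of $u$ lie to the left of those of $v$. Hence there is a tidy expression with the current state in which $u$ and $v$ are consecutive steps on disjoint subwords, that of $u$ on the left.

We can give this expression the current twists by inserting crossings somewhere other than between $u$ and $v$. The only exception occurs when the whole overlap of a counter lies between $u$ and $v$. In that case the move ends the overlap, so the hypothesis and $(*)$ show that the twist is already correct. Relation (2) now performs the move.
\end{proof}

\section{The finite control}\label{control}

Pins will be called {\em references} if they pierce the first layer. In that layer they are joined by a chain of wires in order of height, and there is nothing else. Their order can never change. Along any walk we may therefore give the pins real heights $t_v$, varying piecewise linearly, with the references at fixed heights. When two of the heights specified below coincide, they are to be separated slightly.

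A {\em cap} on two pins $v,w$, with $v$ on the left, is a layer whose wires form a single curve. It comes up from $-\infty$ to $v$, goes down to a pin $m$ which pierces no other layer, goes up to $w$, and returns to $-\infty$. A {\em cup} is a cap turned upside down.

\begin{lemma}\label{cap}
(a) A pin lying under a cap remains under it in any walk, and so is lower than $\max(t_v,t_w)$.

(b) Let the pins of a cap, other than $m$, move vertically in distinct columns. Suppose that each pin whose column is between those of $v$ and $w$ stays strictly below, or stays strictly above, the height $\max(t_v,t_w)$. Then the motion extends to $m$ and the wires.

The same holds for cups, with $\min$ in place of $\max$.
\end{lemma}

\begin{proof}
Moves are deformations of the layer, which gives (a).

For (b), draw the outer wires vertically, and place $m$ beside the lower of $v,w$ and slightly below it. The wire from the higher pin runs almost horizontally until it is close to the column of $m$. When $t_v$ and $t_w$ nearly coincide, the notch at $m$ is shallow, and we slide it across to the other side. Over each intermediate column, the curve thus stays as close as we like to $\max(t_v,t_w)$.
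\end{proof}

Let $V$ be a finite set of pins in given distinct columns, called {\em variables}. Each comes with four numbers
$$-7\le b_v<t^0_v<l_v<0,\qquad 2<t^1_v\le 4 .$$
The {\em value} of $v$ is $0$ if $t_v\le l_v$ and $1$ if $t_v\ge 2$, and is interpolated linearly in between. The values form a point of the cube $[0,1]^V$, the {\em phase}. We regard a subset ${\cal A}$ of $\{0,1\}^V$ as a graph in this cube, joining any two of its elements which differ in one place.

\begin{proposition}\label{program}
Suppose that ${\cal A}$ has no cycle of length $4$. There is a stack of layers, the last of which is pierced by the variables, with a {\em standard} drawing for each $\beta\in{\cal A}$ in which $t_v=t_v^{\beta(v)}$. It has the following properties.

(a) The standard drawings of adjacent elements are joined by a motion in which one variable moves vertically between its two heights and the others stay still.

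(b) Along any walk from a standard drawing, the phase stays on the graph ${\cal A}$, we have $t_v>b_v$, and two variables pass each other only on the sides given by their columns.

Further references of height $1$, in columns of their own, may be run through the whole stack.
\end{proposition}

\begin{proof}
We build the stack from front to back. References always extend back to the first layer.

The last layer has a vertical wire from $-\infty$ to $+\infty$ between each two consecutive variables. It also has a wire up to each variable $v$ from a reference just to its left, of height just above $b_v$. This gives the last two assertions of (b).

Number the elements of $\{0,1\}^V\setminus{\cal A}$ as $\alpha_1,\alpha_2,\ldots$. For each $c$ and each variable $v$ we add a group of pins, ending with a {\em relay} $u$.
\begin{itemize}
\item If $\alpha_c(v)=1$, the group is $\rho,u$, from left to right. There is a cup on $v,u$, containing the reference $\rho$, whose height is just below $l_v$.
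\item If $\alpha_c(v)=0$, the group is $\rho,u',\rho',u$. There is a cap on $v,u'$ over the reference $\rho$, whose height is just above $2$. There is also a cup on $u',u$, containing the reference $\rho'$, of height $0$.
\end{itemize}
In both cases Lemma \ref{cap}(a) shows that $t_u\ge 10c$ forces $v$ to have the value $1-\alpha_c(v)$.

The groups of $v$ occupy columns just to the right of $v$, in order of $c$. The layers of the group for $c$ lie behind those of the group for $c+1$. The variables pierce all these {\em local} layers. The pins of a group extend forward no further than its own layers, and $u'$ pierces only its own two. Consequently, the only pin of a local cap or cup lying between its two end columns, apart from $m$, is its own reference.

Behind the local layers come the {\em clauses}, with clause $c$ behind clause $c+1$. Let $u_1,\ldots,u_r$ be the relays for $c$, from left to right. Take a reference $x_0$ of height $10c-1$, to the left of all the variables, and a pin $x_j$ just to the left of each $u_j$. The last of these, $x_r$, is a reference of height $10c$.

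Clause $c$ consists of $r$ caps, the $j$th on $x_{j-1},u_j$ and with $x_j$ under it. Cap $j+1$ lies immediately behind cap $j$. The relay $u_j$ extends back as far as cap $j$. For $0<j<r$ the pin $x_j$ pierces just caps $j$ and $j+1$, while $x_0$ extends forward to cap $1$ and $x_r$ to cap $r$.

By Lemma \ref{cap}(a), some $u_j$ always has height at least $10c$. So for each $\alpha_c$, some coordinate of the phase is exactly $1-\alpha_c(v)$. All vertices of the smallest face containing the phase therefore belong to ${\cal A}$. As there are no $4$-cycles, this face is a vertex or an edge. This proves (b).

In the standard drawing of $\beta$, call the group for $(c,v)$ {\em active} if $\beta(v)\ne\alpha_c(v)$. In an active group put $u$ at height $10c+1$ and $u'$ at $-1$. In an inactive one put $u$ at $-8$ and $u'$ at $3$. For $0<j<r$, keep $x_j$ at a fixed small distance below $\max(t_{x_{j-1}},t_{u_j})$, both in these drawings and during motions.

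To change the value of $v$, first make its active groups inactive, by lowering $u$ and then raising $u'$. Next move $v$. Finally activate its other groups, by lowering $u'$ and then raising $u$. Each local reference stays on the correct side of its cap or cup.

Both ends of this edge of ${\cal A}$ differ from $\alpha_c$. So some variable other than $v$ keeps its group for $c$ active, and $x_r$ stays under its cap. The heights $\max(t_{x_{j-1}},t_{u_j})$ of clause $c$ remain in $[10c-2,10c+1]$. Apart from $x_j$ and $m$, the pins of cap $j$ lying between its end columns are relays of earlier clauses, which stay below this interval, and references whose heights are outside it. Lemma \ref{cap}(b) now gives (a).
\end{proof}

\section{Counters}\label{counters}

We add three layers $\Lambda_1,\Lambda_2,\Lambda_3$ in front of the control. The two counters occupy disjoint ranges of columns in them, the first on the left. We describe one counter. Its columns, from left to right, belong to the pins
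$$F_1,\ S_1,\ K,\ Q,\ R,\ F_2,\ S_2,\ F_3,\ A,\ B .$$
The pin $A$ is a reference of height $1$, extending forward to $\Lambda_3$. The pin $R$ pierces only $\Lambda_3$. The other eight are variables, with the following data.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
 & $b$ & $t^0$ & $l$ & $t^1$ & last layer pierced\\ \hline
$F_1,F_3$ & $-2$ & $-1.8$ & $-1$ & $3$ & $\Lambda_2$\\
$F_2$ & $-4$ & $-3.8$ & $-3$ & $3$ & $\Lambda_2$\\
$S_1,S_2$ & $-7$ & $-1.4$ & $-1$ & $4$ & $\Lambda_2$\\
$Q$ & $-7$ & $-3.4$ & $-3$ & $4$ & $\Lambda_3$\\
$K$ & $-7$ & $-6$ & $-5$ & $3$ & $\Lambda_1$\\
$B$ & $-7$ & $-6$ & $-5$ & $3$ & $\Lambda_3$\\ \hline
\end{tabular}
\end{center}

The pin $P$ pierces exactly the three new layers. It has no wires and no fixed column.

In $\Lambda_1$ there is one wire, from $K$ up to $Q$. In $\Lambda_3$ there is a wire from $R$ up to $Q$, and there are vertical wires from $-\infty$ to $+\infty$ on both sides of $A$, to the right of the column of $F_3$. In $\Lambda_2$ the wires form the following curve, with $P$ and $Q$ above it.
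\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(140,88)(0,-14)
\put(20,0){\line(0,1){70}}
\put(20,0){\line(1,2){25}}
\put(70,0){\line(-1,2){25}}
\put(70,0){\line(1,2){25}}
\put(120,0){\line(-1,2){25}}
\put(120,0){\line(0,1){70}}
\put(15,-12){$F_1$}
\put(65,-12){$F_2$}
\put(115,-12){$F_3$}
\put(40,54){$S_1$}
\put(90,54){$S_2$}
\put(70,30){\circle*{3}}
\put(66,36){$Q$}
\put(112,35){\circle*{3}}
\put(107,41){$P$}
\end{picture}
\end{center}
It has three {\em valleys}, with {\em floors} $F_i$, separated by the {\em rims} $S_j$. In standard drawings and motions we draw each valley almost flat, at the height of its floor, and each rim as a narrow spike.

The counter is {\em at rest} when $B$ has value $1$ and its other variables have value $0$. A {\em test} lowers $B$ and raises it again. A {\em turn} is the following sequence of twenty changes of value, from rest to rest.
\begin{center}
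\begin{tabular}{|l|l|l|}\hline
1--6 & raise & $S_1,S_2,Q,F_2,F_1,K$\\
7--10 & lower & $F_1,F_2,S_1,S_2$\\
11--14 & raise & $S_1,S_2,F_2,F_3$\\
15--20 & lower & $K,F_3,F_2,Q,S_1,S_2$\\ \hline
\end{tabular}
\end{center}

\begin{definition}
A {\em counter graph} is a finite directed graph, each edge of which either adds $1$ to one of two integers $x,y$, or requires one of them to be $0$. A {\em configuration} is a triple $(\nu,x,y)$ with $\nu$ a node and $x,y\in{\mathbb Z}$. Two configurations are {\em linked} if one can be reached from the other by following edges in either direction.
\end{definition}

Given a counter graph, replace each addition by five turns of the corresponding counter and each requirement by a test. Both counters are at rest at the original nodes. We get a graph $G$ whose vertices $a$ carry values $\lambda a$ for the sixteen variables, with adjacent vertices differing in exactly one value.

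To apply Proposition \ref{program}, add one variable for each vertex and each edge of $G$, with the data of $K$ but ending at the last control layer. Describe values of the new variables by the set of those equal to $1$. Represent an edge $e$ from $a$ to $a'$ by the path
$$(\lambda a,\{a\}),\ (\lambda a,\{a,e\}),\ (\lambda a,\{e\}),\ (\lambda a',\{e\}),\ (\lambda a',\{a',e\}),\ (\lambda a',\{a'\}).$$
Let ${\cal A}$ consist of these elements and all the $(\lambda a,\{a\})$. There are no adjacencies other than those shown. So ${\cal A}$ is a subdivision of $G$, with no $4$-cycle.

We complete the standard drawing at a node $\nu$ of the counter graph by putting each $P$ at height $0$ in its right valley. We keep $R$ at height $\min(\frac12,t_Q-\varepsilon,t_B-\varepsilon)$, for a small $\varepsilon$. At rest the lifetime of $q$ contains that of $p$, so any even twist is possible. Let
$$E(\nu,x,y)$$
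be a tidy expression with this state and with twists $10x$ and $10y$.

\begin{proposition}\label{forward}
Linked configurations have equal expressions $E$.
\end{proposition}

\begin{proof}
We extend the motions of Proposition \ref{program}(a) to the three new layers. Throughout a turn, each floor is lower than the adjacent rims, and $F_2$ and $K$ are lower than $Q$. So the wires can be drawn as described.

Keep $P$ at height $0$. It waits in the right valley during changes 1--10, when $F_3$ is low. After these, the floors and rims are below it, while $K,Q,R$ are above it. It can therefore move horizontally into the left valley, passing under the wires $KQ$ and $RQ$. It waits there during changes 11--20, when $F_1$ is low. Now those two wires are below it as well, and it returns horizontally to the right valley.

In this motion $R$ rises past $P$ on the left, and later descends past it on the right. So $\crs(P,R)=2$. The other terms of $(*)$ vanish and the lifetimes always overlap. Thus five turns add $10$ to the twist.

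During a test $P$ stays still, and $B$ descends past $A$ and then past $P$, on their right. Started at $0$, the running twist becomes $1$ and then $0$, just as the overlap ends. It returns to $0$ when $B$ has come back up.

In both cases the other twist is unaffected, and Proposition \ref{sufficient} applies.
\end{proof}

An arbitrary walk can behave much less regularly than these motions. We must show that it cannot make a turn of the control without making $P$ go around $R$, nor the other way round.

\begin{lemma}\label{island}
Suppose that in some layer two pins $u,v$ are joined by a wire and have no other wires, and that $P$ pierces this layer without wires. Along any walk, $\crs(P,u)$ and $\crs(P,v)$ differ by at most $2$. They are equal if $P$ is higher than both pins at the beginning and at the end.
\end{lemma}

\begin{proof}
Let $u$ be the lower pin. The pin $P$ is below the wire, to its left, above it, or to its right, and it changes only between neighbouring positions in this cyclic order. Assign to these positions the numbers $0,1,0,-1$. Each move changes this number by the same amount as it changes $\crs(P,u)-\crs(P,v)$.
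\end{proof}

\begin{proposition}\label{estimate}
Consider a walk from the standard drawing at a node. Suppose that at its end a given counter is not in the middle of a turn, and let $c$ be the net number of turns of that counter covered by the phase. Then $|\Delta-2c|\le 7$.
\end{proposition}

\begin{proof}
Let $\varphi$ measure the net progress of the phase through the turns of this counter, in units of one change of value. It is continuous and goes from $0$ to $20c$. The values of the variables of the counter, other than $B$, depend only on $\varphi$ modulo $20$.

The pin $P$ is lower than $A$, and lies above the curve in $\Lambda_2$. So
$$-4<t_P<1,$$
and $t_P>-2$ if $P$ is in an outer valley. In particular, every variable of value $1$ is higher than $P$, and $K$ is lower than $P$ when it has value $0$. Also, $Q$ never enters an outer valley. To do so it would have to pass a rim on the side opposite to its column, which Proposition \ref{program}(b) excludes.

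We claim that $\crs(P,K)=2c$. The pins $P$ and $K$ can pass each other only when $5<\varphi<15$ modulo $20$. So consider a maximal part of the walk on which $\varphi$ stays in $[2,18]$, after a shift by a multiple of $20$, and which meets $(5,15)$. It begins and ends at $2$ or $18$. It is enough to show that it contributes $2$ if it goes from $2$ to $18$, $-2$ if it goes the other way, and $0$ otherwise.

Within this part, each maximal stretch with $2\le\varphi\le5$ reaches $\varphi=5$. On such a stretch both rims have value $1$, so $P$ stays in one valley. At $\varphi=5$ the floors $F_1$ and $F_2$ are higher than $P$, so this is the right valley. In the same way, $P$ is in the left valley whenever $15\le\varphi\le18$.

It follows that at both ends of the part we have $t_P>-2$ and $t_Q\le-3$, so $P$ is higher than $Q$. For $3\le\varphi\le17$ it is lower than $Q$. The two pins can thus pass each other only when $\varphi<3$, with $P$ on the right, or when $\varphi>17$, with $P$ on the left.

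Assign the number $1$ to states of this part in which $P$ is lower than $Q$. To the others assign $0$ if $\varphi<3$, and $2$ if $\varphi>17$. Each move changes this number by the same amount as it changes $\crs(P,Q)$. So $\crs(P,Q)$ has the required value on the part. By Lemma \ref{island} in $\Lambda_1$, so has $\crs(P,K)$. This proves the claim.

Now apply Lemma \ref{island} to the whole walk, in $\Lambda_1$ and in $\Lambda_3$. It gives $|\crs(P,R)-2c|\le4$. The vertical wires of $\Lambda_3$ fix the side on which each of the pairs $(A,B)$, $(P,B)$, $(R,A)$ can pass. Each of the other three terms of $(*)$ is therefore at most $1$ in absolute value.
\end{proof}

\begin{proposition}\label{simulation}
The $3$-cells $E(\nu,x,y)$ and $E(\nu',x',y')$ are equal if and only if the two configurations are linked.
\end{proposition}

\begin{proof}
One direction is Proposition \ref{forward}. Suppose that the $3$-cells are equal, and take the walk given by Proposition \ref{necessary}. Its phase traces a path in the subdivided counter graph from $\nu$ to $\nu'$.

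Follow this path from $(x,y)$, performing the addition on each edge traversed, or undoing it if the edge is traversed backwards. By Proposition \ref{estimate}, at nodes and during tests each running twist is within $7$ of ten times the corresponding integer.

In the middle of a test we have $t_B\le-5<t_P$, so the running twist is $0$. The integer being tested is therefore $0$, and the path is a legitimate one. At the end the twists are $10x'$ and $10y'$, so the integers are $x'$ and $y'$.
\end{proof}

\section{Undecidability}\label{undec}

We use Minsky's theorem \cite[Chapter 14]{Mi} in the following form. There is a deterministic machine with two registers holding natural numbers for which it is undecidable, given $n$, whether it halts when started on $(n,0)$. Each instruction either increments a register, or decrements it if it is nonzero and branches according to whether it was. We may assume that there is a single halting instruction $h$, reached only with both registers empty. Let $o$ be the initial instruction.

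\begin{lemma}\label{machine}
There is a counter graph in which $(o,2^n,0)$ is linked to $(h,1,0)$ if and only if this machine halts on $(n,0)$.
\end{lemma}

\begin{proof}
Encode register contents $(i,j)$ by $x=2^i3^j$. Each instruction $\nu$ then becomes a set of rules
$$(\nu,\,dz+r)\longmapsto(\nu',\,d'z+r'),\qquad z\in{\mathbb Z}.$$
For the register with prime $\pi$, an increment has $(d,r,d',r')=(1,0,\pi,0)$. A conditional decrement has the rule $(\pi,0,1,0)$ for one branch, and the rules $(\pi,r,\pi,r)$, $0<r<\pi$, for the other. Exactly one rule applies to each pair $(\nu,x)$ with $\nu\ne h$, and none applies at $h$.

For each rule join $\nu$ to $\nu'$ by a path with the following parts, in order:
\begin{itemize}
\item require $y=0$, and subtract $r$ from $x$;
\item pass a node with a loop that subtracts $d$ from $x$ and adds $d'$ to $y$;
\item require $x=0$;
\item pass a node with a loop that subtracts $1$ from $y$ and adds $1$ to $x$;
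\item add $r'$ to $x$, and require $y=0$.
\end{itemize}
Here subtraction is an addition edge taken backwards, and the loops may be run any integral number of times.

The two loops preserve $d'x+dy$ and $x+y$, respectively. So an excursion which leaves this path by the end at which it entered has no effect. The path can be crossed from $(\nu,x,0)$ to $(\nu',x',0)$ exactly when $x=dz+r$ and $x'=d'z+r'$ for some integer $z$.

On configurations $(\nu,x,0)$ at instructions, being linked is therefore the equivalence relation generated by the rules. The rules are deterministic and none applies at $h$. Hence the property of eventually reaching $(h,1)$ is preserved by each rule in both directions, and the lemma follows.
\end{proof}

\begin{theorem}\label{main}
There is a finite set of generators for which equality of $3$-cells in the free Gray-category is undecidable. More precisely, there are a computable sequence of expressions $X_n$ and an expression $Y$, all parallel, such that the set of $n$ with $X_n=Y$ is not recursive.
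\end{theorem}

\begin{proof}
Apply the construction of Section \ref{counters} to the counter graph of Lemma \ref{machine}, and take the layered signature of the resulting drawings. Put $X_n=E(o,2^n,0)$ and $Y=E(h,1,0)$. The $X_n$ are obtained from one fixed expression by inserting crossings of two dots, so they are computable. By Proposition \ref{simulation}, $X_n=Y$ exactly when the machine halts on $(n,0)$.
\end{proof}

\noindent{\sc Remark}: Equality of expressions is recursively enumerable. If we start from a universal machine, this word problem is therefore equivalent to the halting problem. In particular, free Gray-categories have no computable normal forms in general, and there is no computable bound on the length of a proof that two $3$-cells are equal.

\section{Intercategories}\label{inter}

We use the notation of \cite{GP}, and the numbering of its coherence conditions. Basic cells have a horizontal composite $\alpha|\beta$ and a vertical one, related by the interchanger
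$$\chi:\frac{\alpha|\beta}{\gamma|\epsilon}\longrightarrow\left.\frac{\alpha}{\gamma}\right|\frac{\beta}{\epsilon}.$$
Call an intercategory {\em semistrict} if $\chi$ is invertible, while the associativity and unit constraints and the degenerate interchangers $\delta,\mu,\tau$ are identities. Apart from $\chi$, it is a strict triple category.

\begin{theorem}\label{intercat}
There is a finite set of generators for which equality of cubes in the free semistrict intercategory is undecidable.
\end{theorem}

\begin{proof}
Take the signature of Theorem \ref{main}. Regard the layers as horizontal arrows, and the letters as basic cells whose vertical sides are identities. We first interpret expressions in any semistrict intercategory containing such data.

Let ${\bf M}_{ij}$ be the category of basic cells whose top and bottom are $w_{i+1}|\cdots|w_j$ and whose sides are identities. Its morphisms are the cubes whose horizontal and vertical faces are identities. It is strict monoidal under vertical composition.

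By conditions (24)--(26), horizontal composition gives strong monoidal functors
$${\bf M}_{ij}\times{\bf M}_{jl}\to{\bf M}_{il}$$
with constraint $\chi$. By (27), (29) and (31), they are strictly associative and unitary as monoidal functors. In particular, whiskering with identity cells gives strong monoidal functors between the categories of nested intervals, and these compose strictly.

Interpret a word, in any ${\bf M}_{ij}$ containing the extents of its letters, as the vertical composite of the whiskered letters. Whiskering preserves these interpretations up to its coherent monoidal constraint. Each pin is now to be a generating cube between the interpretations of its source and target over its extent. We transport it to larger intervals using the constraint.

For $\alpha$ in ${\bf M}_{ij}$ and $\beta$ in ${\bf M}_{jl}$, define
$$\Sigma_{\alpha,\beta}:\ \frac{\alpha|\Idd}{\Idd|\beta}\ \stackrel{\chi}{\longrightarrow}\ \alpha|\beta\ \stackrel{\chi^{-1}}{\longrightarrow}\ \frac{\Idd|\beta}{\alpha|\Idd}.$$
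This is natural in $\alpha$ and $\beta$. It respects vertical composites and identities by (24)--(26), and it respects whiskering by (27). It therefore interprets the crossings, and on two words it is the composite of the crossings of their letters.

Our relation (1) holds because $\chi$ is invertible, (2) because vertical composition is a functor, and (3) by naturality of $\Sigma$. So expressions which are equal in the free Gray-category are equal in the free semistrict intercategory on these generators.

Conversely, a Gray-category gives a semistrict intercategory (see \cite{GP2}). Its arrows, $2$-cells and $3$-cells serve as horizontal arrows, basic cells and cubes. We take $\alpha|\beta$ to be ``$\alpha$ then $\beta$'', and $\chi$ is then a whiskered inverse interchanger. In this intercategory the interpretation above returns the usual value of an expression. Hence the two word problems agree on our expressions, and Theorem \ref{main} applies.
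\end{proof}

\noindent{\sc Remark}: The construction uses the layers in an essential way, so it does not settle the word problem for free braided monoidal categories, also raised in \cite{DV2}. It uses the invertibility of $\chi$ as well. We make no claim about free intercategories with a non-invertible interchanger, or with associativity and unit constraints that are not identities.

\begin{references*}

\bibitem{C} J.\ H.\ Conway, Unpredictable iterations, Proceedings of the 1972 Number Theory Conference, University of Colorado, Boulder, 1972, pp.\ 49--52.

\bibitem{DPP} R.\ Dawson, R.\ Par\'e and D.\ Pronk, Undecidability of the free adjoint construction, Appl.\ Categ.\ Structures 11 (2003), pp.\ 403--419.

\bibitem{D} A.\ Delpeuch, The word problem for double categories, Theory Appl.\ Categ.\ 35 (2020), pp.\ 1--18.

\bibitem{DV1} A.\ Delpeuch and J.\ Vicary, Normalization for planar string diagrams and a quadratic equivalence algorithm, Log.\ Methods Comput.\ Sci.\ 18 (2022), no.\ 1.

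\bibitem{DV2} A.\ Delpeuch and J.\ Vicary, The word problem for braided monoidal categories is unknot-hard, Applied Category Theory 2021, Electron.\ Proc.\ Theor.\ Comput.\ Sci.\ 372 (2022).

\bibitem{FM} S.\ Forest and S.\ Mimram, Rewriting in Gray categories with applications to coherence, Math.\ Structures Comput.\ Sci.\ 32 (2022).

\bibitem{GKMP} P.\ Gopalan, P.\ G.\ Kolaitis, E.\ Maneva and C.\ H.\ Papadimitriou, The connectivity of Boolean satisfiability: computational and structural dichotomies, SIAM J.\ Comput.\ 38 (2009), pp.\ 2330--2355.

\bibitem{GPS} R.\ Gordon, A.\ J.\ Power and R.\ Street, Coherence for tricategories, Mem.\ Amer.\ Math.\ Soc.\ 117 (1995), no.\ 558.

\bibitem{GP} M.\ Grandis and R.\ Par\'e, Intercategories, Theory Appl.\ Categ.\ 30 (2015), pp.\ 1215--1255.

\bibitem{GP2} M.\ Grandis and R.\ Par\'e, Intercategories: a framework for three-dimensional category theory, J.\ Pure Appl.\ Algebra 221 (2017), pp.\ 999--1054.

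\bibitem{HD} R.\ A.\ Hearn and E.\ D.\ Demaine, PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation, Theoret.\ Comput.\ Sci.\ 343 (2005), pp.\ 72--96.

\bibitem{M} M.\ Makkai, The word problem for computads, manuscript, McGill University, 2005.

\bibitem{Mi} M.\ L.\ Minsky, Computation: finite and infinite machines, Prentice-Hall, 1967.

\bibitem{P} E.\ L.\ Post, Recursive unsolvability of a problem of Thue, J.\ Symbolic Logic 12 (1947), pp.\ 1--11.

\end{references*}

\end{document}
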